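\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{\mathcal}
\newcommand{\FT}{\mathsf{FT}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ns}{\mathrm{ns}}
\newcommand{\MP}{\mathrm{mp}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

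\title{Long Massey products in graph homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every graph homology class of genus $g\geq 1$ with $n$ legs is a Massey product along bridgeless graphs with at most $n+2g-2$ edges, and that in each genus this bound is optimal up to an additive constant. For Lie graph homology we construct, in every genus $g\geq 2$, classes which require a number of edges linear in $n$. Some of these lie below the virtual cohomological dimension, so the assembly conjecture of Conant, Hatcher, Kassabov and Vogtmann fails in every genus $g\geq 2$.
\end{abstract}
\maketitle

\section{Introduction.}

The graph complex of a cyclic operad $\op{O}$ is the Feynman transform \cite{GK} of its extension by zero to higher genus. Gluing legs makes its homology
\[
\op{G_O}:=H_\ast(\FT(\iota_!\op{O}))
\]
into a modular operad. When $\op{O}$ is the (shifted, suspended) Lie operad, $\op{G_O}(g,n)$ is the rational homology of the group $\Gamma_{g,n}$ of homotopy self-equivalences of a rank $g$ graph fixing $n$ leaves \cite{CKV}. These groups begin with $\Gamma_{g,0}=\Out(F_g)$ and $\Gamma_{g,1}=\Aut(F_g)$, and the gluings are the assembly maps of \cite{CHKV}.

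Ward \cite{W1} proved that the operad governing modular operads is Koszul. He used this to equip $\op{G_O}$ with Massey products $\MP_\gamma$, one for each modular graph $\gamma$, and showed that they reach every class of positive genus \cite[Theorem B]{W1}. The Koszulity theorem has since been extended to many other settings \cite{BMO,KW}. The subject of this paper is the generation theorem, which does not say which graphs $\gamma$ are needed. For the Lie operad in genus $1$, polygons of unbounded size are needed \cite{W1,W2}. We know of no comparable result in higher genus.

The images of the $\MP_\gamma$ depend on choices, so we phrase the question invariantly. A class is a \emph{Massey product along} a family of graphs $\F$ if it becomes a boundary in the part of the bar construction indexed by $\F$. Such a class lies in the sum of the images of the $\MP_\gamma$ with $\gamma\in\F$, whatever choices are made. The \emph{length} of a class is the least $\ell$ for which it is a Massey product along graphs with at most $\ell$ edges. The classes of length at most $1$ are the sums of gluings.

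\begin{theoremA} Let $g\geq 1$.
\begin{enumerate}
\item For every dg cyclic operad $\op{O}$, every class in $\op{G_O}(g,n)$ is a Massey product along bridgeless graphs with at most $n+2g-2$ edges.
\item There is a dg cyclic operad $\op{O}$, depending only on $g$, such that each $\op{G_O}(g,n)$ contains a class of length at least $n+1$ if $g\geq 2$, and of length $n$ if $g=1$.
\end{enumerate}
\end{theoremA}

The upper bound is elementary, and the operad in part (2) is built for the purpose. Our main result is that linear length is already forced by the Lie operad, in every genus. Recall that $\Gamma_{g,n}$ has virtual cohomological dimension (VCD) equal to $2g-3+n$.

\begin{theoremB}
For each $g\geq 2$ there is an $\varepsilon>0$ with the following property. Let $c\in\{0,1\}$ and let $n\equiv g+c \pmod 2$ be sufficiently large. Then the quotient of
\[
H_{2g-3+n-c}(\Gamma_{g,n})
\]
by the Massey products along graphs with at most $\varepsilon n$ non-separating edges contains the sign representation of $S_n$ with multiplicity at least $\varepsilon n^{g-1}$.
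\end{theoremB}

The graphs in Theorem B may have any number of bridges; in particular they include all trees. Both orders of magnitude are optimal. The first is optimal by Theorem A, and the second because the sign representation has multiplicity $O(n^{g-1})$ in all of $H_\ast(\Gamma_{g,n})$ (Lemma \ref{upper}).

Conant, Hatcher, Kassabov and Vogtmann conjectured that the homology of $\Gamma_{g,n}$ below the VCD is spanned by the images of assembly maps \cite[Conjecture 10.1]{CHKV}. Grego, V\'itek and Willwacher \cite{GVW} recently disproved this, deducing from computer calculations that $H_7(\Aut(F_5))$ is not assembled. The case $c=1$ of Theorem B gives infinitely many counterexamples in each genus $g\geq 2$, with no computer calculation.

\begin{corollary}\label{assemblycor}
For every $g\geq 2$ and all sufficiently large $n\not\equiv g \pmod 2$, the images of the assembly maps do not span $H_{2g-4+n}(\Gamma_{g,n})$.
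\end{corollary}

The conjecture holds in genus $1$ \cite{CHKV}, so this range of $g$ is the largest possible. Subsection \ref{genus2} gives an explicit unassembled class in $H_{11}(\Gamma_{2,11})$. It shows that the generation statement recalled in \cite[Section 4.5]{W1} needs an exception in genus $2$. Theorem B also bears on the spectral sequence of \cite[Theorem C]{W1}.

\begin{corollary}\label{sscor}
For every $g\geq 2$ and all sufficiently large $n$, the spectral sequence from the Feynman transform of $H_\ast(\Gamma_{\bullet,\bullet})$ has, in type $(g,n)$, a non-zero differential $d_r$ with $r\geq \varepsilon n-1$.
\end{corollary}

To prove Theorem B we need a large supply of classes in every genus. Write $H=H_1(F_g;\Q)$.

\begin{theoremC}
For each $g\geq 2$ there is an $a>0$ such that, for all sufficiently large $k\equiv g\pmod 2$,
\[
\dim H_{2g-3}(\Out(F_g);\Sym^k H)\geq a\,k^{g-1}.
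\]
\end{theoremC}

These groups describe part of the abelianization of the Lie algebra of symplectic derivations \cite{CKV,CKV2}. They were computed in rank $2$ in \cite{CKV}, and in rank $3$ for even $k$ in \cite{Co}. The rank $3$ classes with $k$ odd were known from computer calculations in low degrees \cite{Co}.

Our cycles come from a rank $2$ cusp form, by attaching $g-2$ handles whose endpoints travel around a commutator. Tori of this kind are due to Bestvina, Bux and Margalit \cite{BBM}, and Gaboriau and No\^us \cite{GN} used similar subgroups to produce top dimensional $\ell^2$-homology. We pass from $c=0$ to $c=1$ by adding a leg with the valence weights of \cite[Theorem 2.4]{CHKV}. The exceptional behavior of the sign representation under gluing of tripods can also be seen in \cite{CW}.

Two natural statements remain open. We do not determine the maximal length exactly when $g\geq 2$, and we find no unassembled class two or more degrees below the VCD. See Subsection \ref{future}.

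\tableofcontents

\section{Massey products along a family of graphs.}

In this section we define the length of a class, compare it with the operations of \cite{W1}, and prove part (1) of Theorem A.

\subsection{Conventions.}
We work over $\Q$. A \textbf{modular graph} is a connected, stable, genus labeled graph with numbered legs; we allow corollas. A \textbf{$(g,n)$-graph} is a modular graph with $n$ legs and first Betti number $g$ whose genus labels are all zero. Its vertices have valence at least $3$, and it has between $g$ and $3g-3+n$ edges. An edge is a \textbf{bridge} if its removal disconnects the graph, and is \textbf{non-separating} otherwise.

Cyclic operads are finite dimensional in each arity, and their operations have at least three flags. Cyclic and modular operads may have either parity \cite[Section 4.1]{W1}.

For a (weak) modular operad $C$ we write $\B C$ for its bar construction, the linear dual of its (weak) Feynman transform. Thus $\B C(g,n)$ has a summand for each modular graph $\gamma$ of type $(g,n)$. Up to a shift and a sign twist, this summand is the space of $\Aut(\gamma)$-coinvariants of $C(\gamma)=\bigotimes_v C(v)$. The differential contracts connected subgraphs using the operations of $C$. The summand of the corolla is the subcomplex $C(g,n)$.

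\subsection{Definition and first properties.}

\begin{definition}
A \textbf{family} is a set $\F$ of modular graphs which contains the corollas and is closed under isomorphism, renumbering of legs and contraction of edges. The graphs in $\F$ index a subcomplex $\B_\F C\subset \B C$. The space of \textbf{Massey products along $\F$} is
\[
D_\F:=\ker\bigl(H_\ast(C)\to H_\ast(\B_\F C)\bigr).
\]
We write $D_\ell$ when $\F$ consists of the graphs with at most $\ell$ edges, and $D^{\ns}_\ell$ when it consists of the graphs with at most $\ell$ non-separating edges.
\end{definition}

Note that $D_\ell\subset D_\ell^{\ns}$. The definition follows the description of matric Massey products by the kernel of a suspension map \cite{GM}.

\begin{lemma}\label{basic} Let $C$ be a modular operad.
\begin{enumerate}
\item Each $D_\F(g,n)$ is an $S_n$-submodule, and is preserved by $\infty$-quasi-isomorphisms.
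\item For any transferred structure on $H_\ast(C)$, the space $D_\F$ lies in the sum of the images of the $\MP_\gamma$ with $\gamma\in\F$.
\item The space $D_1$ is spanned by the images of the gluing maps of $H_\ast(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $\B_\F C(g,n)$ is $S_n$-stable. An $\infty$-morphism induces a map of bar constructions which sends the summand of $\gamma$ to summands of contractions of $\gamma$, so it restricts to $\B_\F$. Filter by the number of edges. The associated graded map is given by tensor products of the underlying chain map. Hence an $\infty$-quasi-isomorphism induces a quasi-isomorphism on $\B_\F$, which gives (1).

By homotopy transfer \cite[Section 2.8]{W1} and (1), we may compute $D_\F$ in $\B_\F H_\ast(C)$. If $x=dy$ there, the corolla component of this equation reads $x=\sum_{\gamma\in\F}\pm\MP_\gamma(y_\gamma)$. This gives (2).

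For graphs with at most one edge, $\B_\F C$ is the mapping cone of the sum of the one-edge gluings. Every gluing factors through a one-edge gluing, and (3) follows.
\end{proof}

\subsection{Marked graphs.}\label{marked}
Let $C=\FT(\iota_!\op{O})$. As a graded modular operad, $C$ is free on $\op{O}^\ast$ placed in genus zero. It is spanned by oriented $(g,n)$-graphs $G$ with vertices decorated by $\op{O}^\ast$. Its differential is $d_\op{O}+\delta$, where $d_\op{O}$ acts on the decorations and $\delta$ splits a vertex.

Inserting such graphs into the vertices of a modular graph $\gamma$ produces a $(g,n)$-graph $G$ with a set $S$ of \textbf{marked} edges, namely the edges of $\gamma$. We recover $\gamma$ by contracting the unmarked edges. Therefore
\begin{equation}\label{markedeq}
\B C(g,n)=\bigoplus_G\bigl(\op{O}^\ast(G)\otimes \mathrm{or}(G)\otimes\Lambda(E(G))\bigr)_{\Aut(G)}.
\end{equation}
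Here $\mathrm{or}(G)$ is the orientation line of the Feynman transform, and $\Lambda(E(G))$ is the exterior algebra on the edges, each of degree $1$. The differential is $d=d_\op{O}+\delta+\mu$. The edge created by $\delta$ is unmarked, and $\mu=\sum_e\partial/\partial e$ unmarks an edge. A marked edge is a bridge of $\gamma$ if and only if it is a bridge of $G$.

\begin{proof}[Proof of Theorem A(1)]
Let $\F$ be the family of bridgeless graphs. Then $\B_\F C$ is given by Formula \ref{markedeq} with only non-separating edges allowed to be marked. The number $b(G)$ of such edges is positive, since $g\geq 1$. Define
\[
\sigma=\frac{1}{b(G)}\sum_{e\text{ non-separating}}e\wedge(-).
\]
Then $\mu\sigma+\sigma\mu=1$ and $d_\op{O}\sigma+\sigma d_\op{O}=0$. Hence $d\sigma+\sigma d=1+u$, where $u=\delta\sigma+\sigma\delta$. In particular $u$ commutes with $d$.

The operator $u$ adds one edge and one mark. As $G$ has between $g$ and $3g-3+n$ edges, we have $u^{j+1}=0$ for $j=2g-3+n$. If $z\in C(g,n)$ is a cycle, then $(1+u)^{-1}z$ is a cycle too, and so
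\[
z=d\,\sigma(1+u)^{-1}z=d\sum_{i=0}^{j}(-1)^i\sigma u^iz.
\]
Every term of the sum has at most $j+1=n+2g-2$ marks.
\end{proof}

\section{Forested graphs with alternating legs.}

In this section we recall the forested graph complex, carry out a calculation along a single edge, and prove part (2) of Theorem A. The same calculation will be used for the Lie operad.

\subsection{Forested graphs.}
Let $A$ be a cyclic operad in vector spaces. The complex $C_A(g,n)$ is spanned by $(g,n)$-graphs $G$ with vertices decorated by $A$, together with a forest $\Phi\subset E(G)$ which is ordered up to sign \cite{CoV}. The degree is $|\Phi|$ and the differential is $\rho-\chi$. Here $\rho$ is the signed sum of the ways to remove an edge from $\Phi$, and $\chi$ is the signed sum of the ways to contract an edge of $\Phi$ using the composition of $A$.

Gluing legs, with the new edge outside the forest, makes $C_A$ a modular operad. If we regard the components of $\Phi$ as vertices, we see that $C_A=\FT(\iota_!\op{O})$, where $\op{O}^\ast$ is the cyclic bar construction of $A$. By Subsection \ref{marked}, the generators of $\B C_A$ carry in addition a set $S$ of marked edges disjoint from $\Phi$. They have degree $|\Phi|+|S|$, and the differential is $\rho-\chi+\mu$.

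For an $S_n$-module $W$ put $W^{\sgn}=(W\otimes\sgn)_{S_n}$. This functor is exact, and $\dim W^{\sgn}$ is the multiplicity of the sign representation in $W$. In $(\B C_A)^{\sgn}$ the legs are unlabeled, and a generator is oriented by ordering its forest edges, marked edges and legs. We write this order as a word in anticommuting symbols, on which $\rho$, $\chi$ and $\mu$ act as odd derivations. A generator vanishes if it is fixed by a transposition of two legs.

\subsection{A single edge.}
Let $e$ be an edge oriented from $v$ to $w$. Subdivide it into \textbf{segments} $s_0,\dots,s_m$ and attach legs $l_1,\dots,l_m$ at the $m$ new vertices. Define
\[
[e,m]=s_0\,l_1\,s_1\cdots l_m\,s_m,\qquad \langle e,m\rangle=\rho[e,m].
\]
In the odd word $[e,m]$ every segment belongs to the forest. In each term of the even expression $\langle e,m\rangle$ all but one segment does. Reversing $e$ multiplies both by $(-1)^m$.

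Write $h_v$ for the symbol of a leg attached at $v$. In both of our applications, contracting an inner segment brings two interchangeable legs together and gives zero. Contracting $s_0$ or $s_m$ moves a leg to an endpoint of $e$. Using $\chi\rho=-\rho\chi$, we find for $m\geq 1$
\begin{equation}\label{edgeeq}
-\chi[e,m]=(h_w-h_v)[e,m-1],\qquad -\chi\langle e,m\rangle=(h_w-h_v)\langle e,m-1\rangle.
\end{equation}
Moreover $\rho\langle e,m\rangle=0$ and $\chi\langle e,0\rangle=0$.

These are the formulas of a Koszul complex. For a finite one-dimensional cell complex $X$, put
\[
K(X)=\Sym(C_1X)\otimes\Lambda(C_0X),\qquad \partial=\sum_{e\colon v\to w}(h_w-h_v)\frac{\partial}{\partial t_e}.
\]
The generators $t_e\in C_1X$ are even and the generators $h_v\in C_0X$ are odd. The homological degree is the degree in the $t_e$, and $K_n(X)$ denotes the span of the monomials with $n$ letters. Since $K(X)$ is the free graded commutative algebra on the complex $C_1X\to C_0X$, we have
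\begin{equation}\label{koszuleq}
H_\ast(K(X))=\Sym(H_1X)\otimes\Lambda(H_0X).
\end{equation}
In Formula \ref{edgeeq}, both $[e,m]$ and $\langle e,m\rangle$ behave like $t_e^m/m!$.

\begin{lemma}\label{edgelem}
Fix a set $S$ of segments of $e$. Consider the complex, with differential $\rho$, spanned by the sets of segments which are disjoint from $S$ and are not all of $e$. If $S$ is empty, its homology has basis $\langle e,m\rangle$. If $S$ contains every segment, it has the empty set as a basis. Otherwise it is acyclic.
\end{lemma}

\begin{proof}
In the three cases it is the augmented chain complex of the boundary of a simplex, of the empty complex, and of a non-empty simplex.
\end{proof}

\subsection{An operad with long Massey products.}
Let $g\geq 2$, and let $Z$ be an oriented circle divided into $g$ edges and $g$ vertices. We define a cyclic operad $A$ with two kinds of basis elements, each having at least three flags.
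\begin{itemize}
\item A \textbf{bead} has one incoming and one outgoing flag, both colored by the same edge of $Z$. Its other flags are called free.
\item A \textbf{hub} has one incoming and one outgoing flag of color $e$ for every edge $e$ of $Z$. Its other flags are called free, and each is assigned a vertex of $Z$.
\end{itemize}
Two flags \textbf{match} if they have the same color and opposite directions. Along matching flags, two beads compose to a bead, and a hub and a bead of color $e$ compose to a hub. In the latter case the free flags of the bead are assigned the initial vertex of $e$ if the flag of the hub was outgoing, and the terminal vertex otherwise. All other compositions are zero.

A composite along a tree is non-zero exactly when every edge joins matching flags and there is at most one hub. Its value is then independent of the order of composition. So $A$ is a cyclic operad.

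\begin{proof}[Proof of Theorem A(2)]
First let $g\geq 2$. Consider the generators of $\B C_A(g,n)$ which have exactly one hub, in which every edge joins matching flags, and in which every leg is free. They span a direct summand. Let $Y_\ell$ be obtained from the part with at most $\ell$ marks by applying $(-)^{\sgn}$.

Each generator is a hub with $g$ loops, the loop of color $e$ carrying a string of beads. It vanishes in $Y_\ell$ if a bead has two legs, or if two legs of the hub are assigned the same vertex. A generator of $Y_\ell$ is therefore a copy of $Z$ with $m_e$ legs along each edge $e$ and at most one leg at each vertex. Some segments are marked, and some are in the forest. The forest contains no whole edge of $Z$, since these are loops at the hub.

The differential of $Y_s/Y_{s-1}$ is $\rho-\chi$, where $Y_{-1}=0$. Let $R_s\subset Y_s/Y_{s-1}$ be spanned by the products in which each edge $e$ either contributes $\langle e,m_e\rangle$ or has all of its segments marked. By Formula \ref{edgeeq}, $R_s$ is a subcomplex. It is a direct sum of complexes $K_{n'}(Z\setminus E')$ shifted up by $s$, where $E'$ is the set of totally marked open edges. Filtering by $\sum m_e$ leaves only the differential $\rho$. By Lemma \ref{edgelem}, the inclusion of $R_s$ is then a quasi-isomorphism.

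For $s=0$ we have $E'=\emptyset$, and Formula \ref{koszuleq} gives $H_n(Y_0)=\Sym^nH_1(Z)=\Q$. For $s\geq 1$ each $Z\setminus E'$ is a forest, so the homology of $Y_s/Y_{s-1}$ is concentrated in degree $s$. It follows that $H_{n+1}(Y_n/Y_0)=0$. Thus $H_n(Y_0)\to H_n(Y_n)$ is injective, and $D_n\neq H_\ast(C_A(g,n))$.

For $g=1$, give the hub one more flag, which matches nothing, and use it as the last leg. The same argument applied to the other $n-1$ legs yields a class outside $D_{n-1}$. Its length is $n$ by part (1).
\end{proof}

\section{Top dimensional homology of $\Out(F_g)$.}

In this section we prove Theorem C. We first construct many cycles for a subgroup of $\Out(F_g)$, and then show that most of them survive in $\Out(F_g)$.

\subsection{Weighted graphs.}\label{weighted}
Let $M$ be a functor from $(g,n)$-graphs, with isomorphisms and collapses of forests as morphisms, to chain complexes. Decorating forested graphs $(G,\Phi)$ by $M(G)$ defines a complex $C(g,n;M)$. If $M$ takes values in vector spaces and inverts all morphisms, then it amounts to a $\Gamma_{g,n}$-module, and
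\begin{equation}\label{spine}
H_\ast(C(g,n;M))=H_\ast(\Gamma_{g,n};M).
\end{equation}
Indeed, the spine of Outer space with $n$ leaves is a contractible cube complex on which $\Gamma_{g,n}$ acts with finite stabilizers, and its orbits of cubes are the forested graphs \cite{CuV,Ha}; see \cite[Section 11]{CKV}.

Fix $g\geq 2$ and put
\[
\op{H}_k:=H_{2g-3}(\Out(F_g);\Sym^kH).
\]
This is the space of cycles of top degree in $C(g,0;\Sym^kH_1)$. In top degree $G$ is trivalent and the forest is a spanning tree $T$. Let $\nu$ be the number of isomorphism classes of such pairs $(G,T)$.

Each of the $g$ edges $e\notin T$ determines a cycle $x_e$ in $T\cup e$, up to sign, and these form a basis of $H_1(G)$. A \textbf{weighted graph} is a triple $(G,T,m)$, where $m=(m_e)_{e\notin T}$ consists of non-negative integers with sum $k$. It represents the chain $(G,T)\otimes\prod x_e^{m_e}$ up to sign. The chains of top degree have a basis consisting of those weighted graphs on which no automorphism acts by $-1$.

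For $g=2$ we have $\Out(F_2)=\GL_2(\Z)$. For even $j>0$, the Eichler--Shimura isomorphism shows that $H_1(\GL_2(\Z);\Sym^j\Q^2)$ has the dimension of the space of cusp forms of weight $j+2$; see \cite{CKV,CHKV}. Thus
\begin{equation}\label{ES}
\dim H_1(\GL_2(\Z);\Sym^j\Q^2)=j/12+O(1)\qquad(j\text{ even}).
\end{equation}
This is Theorem C for $g=2$. For the rest of this section let $r=g-2\geq 1$.

\subsection{Cycles with handles.}
Gluing the legs of a $(2,2r)$-graph in $r$ fixed pairs produces a $(g,0)$-graph $G$ with $r$ distinguished edges, which we call \textbf{handles}. The group $W_r$ of signed permutations acts by permuting and reversing the handles. Put $P=\Gamma_{2,2r}\rtimes W_r$.

Each edge $e$ defines a linear form on $H_1(G)$, up to sign, and hence a derivation $\partial_e$ of $\Sym H_1(G)$. Let $V_i\subset\Sym^kH_1(G)$ be the subspace killed by $\partial_e^{\,i+1}$ for every handle $e$. This is a $P$-module. By Formula \ref{spine}, the complex $C(2,2r;V_i)_{W_r}$ computes $H_\ast(P;V_i)$. Its top degree is $2r+1=2g-3$.

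We will use the standard description of $P$ by automorphisms; compare \cite[Section 1.2]{CHKV}. Write $F=\langle x_1,x_2\rangle$ and $F_g=F\ast\langle y_1,\dots,y_r\rangle$. Consider the automorphisms of $F_g$ which preserve $F$ and satisfy
\begin{equation}\label{auts}
y_t\mapsto u_t\,y_{\pi(t)}^{\pm1}\,v_t\qquad (u_t,v_t\in F,\ \pi\in S_r).
\end{equation}
Then $P$ is the group of these automorphisms modulo conjugation by elements of $F$. There is an extension
\[
1\to F^{2r}\to P\to \Pi\to 1,\qquad \Pi:=\GL_2(\Z)\times W_r.
\]
In these terms $V_i$ is spanned by the monomials in $x_1,x_2,y_1,\dots,y_r$ having degree at most $i$ in each $y_t$.

\begin{lemma}\label{handles}
If $ri\leq k$, then
\[
\dim H_{2g-3}(P;V_i)\geq\sum_{\substack{3\leq m_1<\dots<m_r\leq i\\ m_t\text{ odd}}}\dim H_1\bigl(\GL_2(\Z);\Sym^{k-\sum m_t}\Q^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $\kappa=x_1x_2x_1^{-1}x_2^{-1}$. By a theorem of Nielsen, every automorphism of $F$ sends $\kappa$ to a conjugate of $\kappa^{\pm1}$ \cite[Section 3.5]{MKS}. Let $P_0\subset P$ be the image of the automorphisms as in Formula \ref{auts} which send $\kappa$ to $\kappa^{\pm1}$ and have all $u_t,v_t\in\langle\kappa\rangle$. Then $P_0$ surjects onto $\Pi$. The element $\kappa$ generates its centralizer in $F$ and is not conjugate to its inverse. Hence we obtain a subextension
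\[
1\to\langle\kappa\rangle^{2r}\cong\Z^{2r}\to P_0\to\Pi\to 1.
\]

We compute the action of $\Pi$ on $H_{2r}(\Z^{2r})$. An element of $\GL_2(\Z)$ acts on $\Z^{2r}$ by $\pm1$, and a permutation of the handles permutes the coordinates evenly. Inverting $y_t$ acts on its two coordinates by $(p,q)\mapsto(-q,-p)$, which has determinant $-1$. So $\Pi$ acts by the character $\eta$ which multiplies the signs of a signed permutation.

Since $\kappa$ is null-homologous, $P_0$ acts on $H=\Q^2\oplus\Q^r$ through the block diagonal action of $\Pi$. Thus the monomials in $V_i$ of degree at least $2$ in every $y_t$ span a $P_0$-submodule $M$, on which $\Z^{2r}$ acts trivially. We claim that the map of $\Pi$-modules
\begin{equation}\label{fibermap}
M\otimes\eta=H_{2r}(\Z^{2r};M)\longrightarrow H_{2r}(F^{2r};V_i)
\end{equation}
is injective.

Compute the target with the product of $2r$ roses. It is a subspace of a sum of copies of $V_i$, indexed by the top cells, and the components of the map are products of Fox derivatives of $\kappa$. The group $F^{2r}$ acts on $V_i$ through its abelianization, where $\partial\kappa/\partial x_1=1-x_2$. The two copies of $x_2$ belonging to the handle $y_t$ act by the substitutions $y_t\mapsto y_t\pm x_2$, that is, by $\exp(\pm x_2\,\partial/\partial y_t)$. So the component at the product of the $x_1$-petals is an invertible operator composed with
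\[
x_2^{2r}\prod_{t=1}^r\frac{\partial^2}{\partial y_t^2}.
\]
This operator is injective on $M$, which proves the claim.

The group $\Pi$ has rational homological dimension $1$, and both $\Z^{2r}$ and $F^{2r}$ have dimension $2r$. The Hochschild--Serre spectral sequence therefore gives
\[
H_{2r+1}(P;V_i)=H_1\bigl(\Pi;H_{2r}(F^{2r};V_i)\bigr).
\]
The functor $H_1(\Pi;-)$ is left exact. By the claim, this group contains $H_1(\Pi;M\otimes\eta)$.

Finally, fix odd exponents $3\leq m_1<\dots<m_r\leq i$. The $W_r$-orbit of $\Sym^{k-\sum m_t}\Q^2\otimes\prod y_t^{m_t}\otimes\eta$ spans a summand of $M\otimes\eta$. The sign changes act trivially on it and $S_r$ permutes its $r!$ pieces freely. Its $W_r$-coinvariants are thus one copy of $\Sym^{k-\sum m_t}\Q^2$.
\end{proof}

\subsection{Recognizing the handles.}
Forgetting which edges are handles defines a chain map
\[
\phi\colon C(2,2r;V_i)_{W_r}\to C(g,0;\Sym^kH_1).
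\]
Usually the handles can be recovered from the weights.

\begin{lemma}\label{recognize}
In degree $2g-3$, the kernel of $\phi$ has dimension at most $g^2\nu\,(i+1)^{g-1}$.
\end{lemma}

\begin{proof}
In this degree the source is spanned by weighted graphs $(G,T,m)$ with a choice of $r$ handles outside $T$, each of weight at most $i$. Call such a generator generic if the other two edges outside $T$ have weight greater than $i$.

In a generic generator the handles are exactly the edges of weight at most $i$, so they are preserved by all isomorphisms of weighted graphs. Hence $\phi$ sends distinct generic basis elements to distinct basis elements, each having exactly $r$ weights at most $i$. It sends the other basis elements to multiples of weighted graphs having more than $r$ such weights. So the kernel lies in the span of the non-generic generators.

To specify a non-generic generator, choose $(G,T)$, an ordered pair of edges outside $T$ to be the non-handles, and weights at most $i$ on the handles and on the first edge of the pair. The last weight is then determined. This gives the stated bound.
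\end{proof}

\begin{proof}[Proof of Theorem C]
Fix $0<\tau<1/r$ and let $i=\lfloor\tau k\rfloor$. If $k\equiv g\equiv r\pmod 2$, then every exponent $k-\sum m_t$ in Lemma \ref{handles} is even and at least $(1-r\tau)k$. The number of summands is asymptotic to $(\tau k/2)^r/r!$. In top degree homology classes are cycles, so Formula \ref{ES} and Lemmas \ref{handles} and \ref{recognize} give
\[
\liminf_{k\equiv g\ (2)}\ \frac{\dim\op{H}_k}{k^{g-1}}\ \geq\ \frac{(\tau/2)^r(1-r\tau)}{12\,r!}-g^2\nu\,\tau^{r+1}.
\]
The right hand side is positive for small $\tau$.
\end{proof}

\section{Massey products for Lie graph homology.}

In this section we turn the elements of $\op{H}_k$ into classes with alternating legs, and bound their length from below in terms of their weights. We then deduce Theorem B and its corollaries.

Throughout, $g\geq 2$ and $C=C_{Com}$. Koszul duality between the commutative and Lie operads gives a quasi-isomorphism of modular operads from the Lie graph complex to $C$; see \cite{CoV,CKV}. By Lemma \ref{basic} we may compute the spaces $D_\F$ using $C$. Its homology is $H_\ast(\Gamma_{g,n})$, and its gluings induce the assembly maps \cite{CHKV}.

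\subsection{From polynomials to legs.}
The Koszul complex $K_n(G)$ is a functor of the $(g,0)$-graph $G$. Collapsing an edge $e$ sends $t_e$ to zero and identifies the symbols $h_v$ of its endpoints. Define
\[
\lambda\colon C(g,0;K_n)\to C(g,n)^{\sgn}
\]
on a forested graph with $\Phi=\{e_1,\dots,e_p\}$ by
\[
h_{v_1}\cdots h_{v_q}\prod_e\frac{t_e^{m_e}}{m_e!}\cdot e_1\cdots e_p\ \longmapsto\ h_{v_1}\cdots h_{v_q}\,[e_1,m_{e_1}]\cdots[e_p,m_{e_p}]\prod_{e\notin\Phi}\langle e,m_e\rangle.
\]
This is a chain map. Removing $e$ from $\Phi$ corresponds to $\rho[e,m]=\langle e,m\rangle$. The Koszul differential corresponds to Formula \ref{edgeeq}. Contracting $e\in\Phi$ gives zero in the source unless $m_e=0$, and in that case it corresponds to the remaining term $\chi[e,0]$.

The subspace $\Sym^kH_1(G)\subset K_k(G)$ consists of cycles. The element
\[
\omega=\sum_v(\mathrm{val}(v)-2)\,h_v\in K_1(G)
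\]
is a cycle too, and it is preserved by collapses because $\mathrm{val}-2$ is additive. Thus for $c\in\{0,1\}$ and $n=k+c$ we obtain a linear map
\begin{equation}\label{classes}
\op{H}_k\to H_{2g-3+n-c}(\Gamma_{g,n})^{\sgn},\qquad z\mapsto[\lambda(\omega^cz)].
\end{equation}

\subsection{Weights bound the length.}

\begin{proposition}\label{detect}
Let $\ell\geq 0$ be an integer and let $z\in\op{H}_k$. If $[\lambda(\omega^cz)]$ lies in $(D^{\ns}_\ell)^{\sgn}$, then the coefficient of $z$ vanishes on every weighted graph all of whose weights are at least $\ell$.
\end{proposition}

\begin{proof}
Let $Y=\B_\F C(g,n)^{\sgn}$, where $\F$ is the family of graphs with at most $\ell$ non-separating edges. We construct a quotient of $Y$ in which the marks have no effect on homology.

A non-zero generator of $Y$ has at most one leg at each vertex. After deleting the legs, every vertex therefore has valence at least $2$. So the generator is obtained from a unique $(g,0)$-graph $G$ by placing $m_e$ legs along each edge $e$ and at most one leg at each vertex. Let $\Phi\subset E(G)$ consist of the edges all of whose segments lie in the forest of the generator. This is a forest of $G$.

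Each term of the differential either decreases $|\Phi|$, or preserves $(G,\Phi)$ and increases no $m_e$. Hence the generators with $|\Phi|<2g-3$, together with those having $m_e<\ell$ for some $e\notin\Phi$, span a subcomplex. The quotient is a direct sum
\[
\bigoplus_{(G,T)}Q(G,T)_{\Aut(G,T)}
\]
over trivalent graphs with a spanning tree. In $Q(G,T)$ all segments of edges of $T$ lie in the forest. Every edge outside $T$ has at least $\ell+1$ segments, not all in the forest. Marks occur only on these latter segments. As they are non-separating, there are at most $\ell$ marks.

Let $K'(G,T)$ be the quotient of $K_n(G)$ by the subcomplex of monomials in which some $t_e$ with $e\notin T$ has exponent less than $\ell$. The map $\lambda$ induces an $\Aut(G,T)$-equivariant map from a shift of $K'(G,T)$ to $Q(G,T)$. We claim that it is a quasi-isomorphism.

Filter both sides by $\sum m_e$ plus the number of marks. The associated graded differential is zero on $K'(G,T)$. On $Q(G,T)$ it is $\rho$, acting on the segments of the edges outside $T$. For fixed positions of the legs and marks, we get a tensor product of the complexes of Lemma \ref{edgelem}, one for each $e\notin T$. No such edge can be totally marked, since it has more than $\ell$ segments. So the tensor product is acyclic if there are any marks. If there are none, its homology has basis $\prod_{e\notin T}\langle e,m_e\rangle$. This proves the claim.

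Now suppose $\lambda(\omega^cz)$ is a boundary in $Y$. Represent the component of $z$ at $(G,T)$ by $f\in\Sym^kH_1(G)$, averaged over $\Aut(G,T)$ with the sign of its action on $T$. By the claim, $\omega^cf$ is a boundary in $K'(G,T)$.

Collapse $T$, so that $t_e\mapsto 0$ for $e\in T$, $t_e\mapsto x_e$ for $e\notin T$, and $h_v\mapsto h$ for all $v$. This defines a chain map from $K'(G,T)$ to the quotient of $\Q[x_e]\otimes\Lambda(h)$ by the monomials having an exponent less than $\ell$. The target has zero differential, so the image of $\omega^cf$ vanishes. This image is $((2g-2)h)^cf$, with $f$ written in the basis $x_e$. Hence $f$ contains no monomial all of whose exponents are at least $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $k=n-c$, so that $k\equiv g\pmod 2$, and let $\ell=\lfloor\varepsilon n\rfloor$. Compose the map in Formula \ref{classes} with the quotient by $(D_\ell^{\ns})^{\sgn}$. By Proposition \ref{detect}, the kernel lies in the span of the weighted graphs having a weight less than $\ell$. There are at most $g\nu\ell(k+1)^{g-2}$ of these. By Theorem C, the image has dimension at least
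\[
a\,k^{g-1}-g\nu\,\varepsilon n\,(k+1)^{g-2}.
\]
If $\varepsilon<a/(g\nu+1)$, this exceeds $\varepsilon n^{g-1}$ for large $n$.
\end{proof}

\subsection{Consequences.}

\begin{proof}[Proof of Corollary \ref{assemblycor}]
By Lemma \ref{basic} the assembled classes form the space $D_1$. It lies in $D^{\ns}_\ell$ for all $\ell\geq1$. Apply Theorem B with $c=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sscor}]
The spectral sequence in question \cite[Section 4.4.1]{W1} is dual to that of $\B H_\ast(C)$, filtered by internal degree. A term of total degree $j$ on a graph with $s$ edges has internal degree $j-s$, and $d_r$ raises internal degree by $r$.

A class $x\in H_j(\Gamma_{g,n})$ on the corolla is a permanent cycle, and has the largest possible internal degree in total degree $j$. It is therefore killed by $d_0,\dots,d_r$ if and only if $x=dy$ for some $y$ of internal degree at least $j-r$. Such a $y$ is precisely a chain supported on graphs with at most $r+1$ edges. Thus a class of length $L\geq1$ is hit by a non-zero $d_{L-1}$. For every large $n$, one of the two values of $c$ in Theorem B provides a class of length greater than $\varepsilon n$, and this length is finite by Theorem A.
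\end{proof}

The next lemma shows that the multiplicity in Theorem B has the largest possible order.

\begin{lemma}\label{upper}
Fix $p\geq1$ and $q\geq 0$, and let $S_n$ permute the last $n$ leaves of $\Gamma_{p,q+n}$. Then $\dim H_\ast(\Gamma_{p,q+n})^{\sgn}=O((n+1)^{p-1})$.
\end{lemma}

\begin{proof}
Put $U=H_1(F_p;\Q)$. Then $H_\ast(F_p^{\,n})^{\sgn}=\Sym^nU\oplus\Sym^{n-1}U$ has dimension $O((n+1)^{p-1})$. For $p\geq2$ the group $\Gamma_{p,q+n}$ is an extension of $\Out(F_p)$ by $F_p^{\,q+n}$ \cite[Section 1.2]{CHKV}. By Formula \ref{spine}, the dimension of $H_\ast(\Out(F_p);M)$ is at most a constant times $\dim M$. The Hochschild--Serre spectral sequence gives the bound. For $p=1$ we have $\Gamma_{1,q+n}=(\Z^{q+n}/\Z)\rtimes\Z/2$, whose homology is a quotient of $H_\ast(\Z^{q+n})$.
\end{proof}

In the VCD, long graphs are also needed if one allows the operations $\MP_\gamma$ to take arbitrary inputs, as in \cite{W1}.

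\begin{proposition}
Fix $g\geq2$ and $\ell$, and let $n\equiv g\pmod2$ be sufficiently large. For every choice of transferred structure, $H_{2g-3+n}(\Gamma_{g,n})$ is not contained in the sum of the images of the $\MP_\gamma$ for which $\gamma$ has at most $\ell$ edges.
\end{proposition}

\begin{proof}
If $\gamma$ is a tree with $s$ edges, the VCDs of its vertices sum to $2g-3+n-s$, while $\MP_\gamma$ has degree $s-1$. So trees do not reach the VCD.

The remaining graphs have finitely many shapes once their legs are ignored, and their genus labels sum to at most $g-1$. In the sign part of the source, each vertex of genus $0$ carries at most one leg. For large $n$ there must then be $b\geq1$ vertices of positive genus, say of genera $p_1,\dots,p_b$. The legs can be distributed in $O(n^{b-1})$ ways. By Lemma \ref{upper}, each way contributes dimension $O(n^{\sum(p_i-1)})$. The total is $O(n^{g-2})$, whereas the target has sign multiplicity at least $\varepsilon n^{g-1}$ by Theorem B.
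\end{proof}

\subsection{An example in genus 2.}\label{genus2}
Let $\theta$ be the graph with two vertices joined by three edges $e_1,e_2,e_3$, all oriented the same way. Put $T=\{e_3\}$, $x=e_1-e_3$ and $y=e_2-e_3$. Consider the odd period polynomial of the cusp form of weight $12$,
\[
f=4x^9y-25x^7y^3+42x^5y^5-25x^3y^7+4xy^9.
\]
It is invariant under $\Aut(\theta,T)$, which acts by exchanging $x$ and $y$ and by $-1$. So $z=(\theta,T)\otimes f$ is non-zero.

The boundary of $z$ has two terms. The term on the rose vanishes because $f$ is odd in $x$. The term on $\theta$ vanishes because the three rotations of $f$ sum to zero:
\[
f(x,y)+f(y-x,-x)+f(-y,x-y)=0.
\]
Thus $z\in\op{H}_{10}$. Since $x^5y^5$ occurs in $f$, Proposition \ref{detect} shows that
\[
[\lambda(\omega z)]\in H_{11}(\Gamma_{2,11})^{\sgn}
\]
does not lie in $(D_5^{\ns})^{\sgn}$. In particular this class is not assembled, although the VCD of $\Gamma_{2,11}$ is $12$.

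\subsection{Future Directions.}\label{future}

We close with three questions which our methods do not settle.

\textbf{I.} For $g\geq2$, Theorem A places the maximal length in type $(g,n)$, over all dg cyclic operads, between $n+1$ and $n+2g-2$. Is the upper bound attained? In our example only the legs move, while the $g$ loops stay fixed. It would be natural to begin with the case $n=0$.

\textbf{II.} Are there unassembled classes two or more degrees below the VCD? The construction above cannot be iterated, since $\omega^2=0$. It is possible that the assembly conjecture holds in this smaller range.

\textbf{III.} By Theorems A and B, the maximal length of a class in $H_\ast(\Gamma_{g,n})$ grows linearly with $n$ for each $g\geq2$. What is the slope? Some weight of a weighted graph is always at most $k/g$, so Proposition \ref{detect} cannot give a lower bound greater than $1/g$.

\end{document}
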